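\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}

\begin{document}

\title{Complete $r$-partite subgraphs by greedy choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikiforov proved that, for $r\geq3$ and $(\ln n)^{-1/(r-1)}\leq\alpha\leq
r^{-3}$, having $\alpha n^{r}/r!$ edges forces an $r$-uniform graph of order
$n$ to contain a complete $r$-partite graph in which one class has
$\lceil n^{1-\alpha^{r-2}}\rceil$ vertices and the others have
$\lfloor\alpha(\ln n)^{1/(r-1)}\rfloor$ vertices each.

We give a short proof of this theorem, and of its general form for subsets of
Cartesian products. The vertices are chosen one at a time, and the only tool
is the pigeonhole principle.
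\end{abstract}

Throughout, an \emph{$r$-graph} is an $r$-uniform hypergraph, and
$K_{r}(s_{1},\ldots,s_{r})$ is the complete $r$-partite $r$-graph whose classes
have $s_{1},\ldots,s_{r}$ vertices.

Must one count complete $r$-partite subgraphs of a dense $r$-graph in order to
find a large one? Erd\H{o}s \cite{Erd64}, extending the theorem of
K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n \cite{KST54}, showed that positive edge
density forces a $K_{r}(s,\ldots,s)$ with $s$ of order $(\ln n)^{1/(r-1)}$.
Nikiforov \cite{Nik09} gave an explicit refinement in which the density may
tend to zero and one class is much larger. All three proofs rest on counting
and convexity.

We obtain the refinement by a greedy choice instead. Its shortest form is:

\begin{theorem}[Nikiforov]
\label{th1}Suppose that $r\geq3$ and $(\ln n)^{-1/(r-1)}\leq\alpha\leq r^{-3}$.
If an $r$-graph $G$ of order $n$ has at least $\alpha n^{r}/r!$ edges, then
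$K_{r}(s,\ldots,s,t)\subset G$, where
$s=\lfloor\alpha(\ln n)^{1/(r-1)}\rfloor$ and
$t=\lceil n^{1-\alpha^{r-2}}\rceil$.
\end{theorem}

The small classes need not be equal:

\begin{theorem}[Nikiforov]
\label{th2}Take $r,\alpha,n,G$ as in Theorem \ref{th1}, and positive integers
$s_{1},\ldots,s_{r-1}$ with product at most $\alpha^{r-1}\ln n$. Then
$K_{r}(s_{1},\ldots,s_{r-1},t)\subset G$ for some $t>n^{1-\alpha^{r-2}}$.
\end{theorem}

Both statements come from one about Cartesian products. From now on
$U_{1},\ldots,U_{r}$ are sets with $n\geq1$ elements each, and
$M\subset U_{1}\times\cdots\times U_{r}$. An
\emph{$(s_{1},\ldots,s_{r})$-box} is a product $V_{1}\times\cdots\times V_{r}$
in which each $V_{i}$ is an $s_{i}$-element subset of $U_{i}$.

\begin{theorem}[Nikiforov]
\label{th3}Take $r,\alpha,n,s_{1},\ldots,s_{r-1}$ as in Theorem \ref{th2}. If
$|M|\geq\alpha n^{r}$, then $M$ contains an $(s_{1},\ldots,s_{r-1},t)$-box with
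$t>n^{1-\alpha^{r-2}}$.
\end{theorem}

In \cite{Nik09}, Theorem \ref{th3} is derived from an auxiliary lower bound on
the number of boxes. We bypass that bound and prove the following stronger
form of Theorem \ref{th3} directly.

\begin{theorem}
\label{th4}Let $r\geq1$ and $\beta>0$, and let $s_{1},\ldots,s_{r-1}$ be
positive integers with product $p$. If $|M|\geq6\beta n^{r}$ and
$\beta^{p}n\geq1$, then $M$ contains an $(s_{1},\ldots,s_{r-1},t)$-box with
$t\geq6\beta^{p}n$.
\end{theorem}

The density is written as $6\beta$ because choosing a class of $s$ vertices
greedily turns density $6\beta$ into density $6\beta^{s}$, with the same
constant. Thus the number $\beta^{p}n$ stays fixed throughout the induction,
and no error terms accumulate.

\subsubsection*{Remarks}

\begin{itemize}
\item[-] Fixing one class and passing to its common link is the induction of
Erd\H{o}s \cite{Erd64}. The closest versions with growing classes are those of
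Buci\'{c}, Dragani\'{c}, Sudakov and Tran \cite[Appendix A]{BDST20} and
Espu\~{n}a \cite{Esp25}, where each step invokes the
K\H{o}v\'{a}ri--S\'{o}s--Tur\'{a}n theorem. Another well-known route counts
homomorphisms by H\"{o}lder's inequality and then subtracts the degenerate
ones; see, e.g., \cite{DaMa26}. For fixed class sizes, Geneson \cite{Gen20}
avoids convexity, but still counts stars and estimates binomial coefficients.
The proof below needs no count of subgraphs, no convexity, no binomial
estimates and no correction for degenerate copies.

\item[-] Lemma \ref{le1} below is a variant of the intersection lemma of
\cite{Erd64}, and both devices in its proof are familiar. Discarding vertices
of small degree is standard and is also done in \cite{Nik09}. Passing to nested
neighborhoods is the classical method of Ramsey theory, and Fox, Wigderson and
Zhou \cite{FWZ26} recently chose vertices one at a time, guided by an energy
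function, to reprove and improve a different theorem of Nikiforov, on blowups
of $2$-graphs. Our contribution is to combine the two devices in a form that
iterates unchanged.

\item[-] The condition $\alpha\leq r^{-3}$ can be relaxed: our proof of Theorem
\ref{th3} works for all $r\geq2$ and $\alpha\leq1/3$. Also, for
$0<\varepsilon\leq1$, Theorem \ref{th4} with $\beta=\alpha/6$ gives
$t\geq6n^{1-\varepsilon}$ whenever $p\leq\varepsilon\ln n/\ln(6/\alpha)$. So
the greedy choice attains the logarithmic dependence on $\alpha$ known from
the counting proofs \cite{Erd64,BDST20}.
\end{itemize}

\subsubsection*{Proofs}

We begin with the choice of a single class.

\begin{lemma}
\label{le1}Suppose that a bipartite graph with nonempty classes $U$ and $X$,
where $|U|=n$, has at least $6\beta n|X|$ edges. If $s$ is an integer with
$1\leq s\leq\beta n$, then some $s$ vertices of $U$ have at least
$6\beta^{s}|X|$ common neighbors.
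\end{lemma}

\begin{proof}
For $s=1$ take a vertex of $U$ of largest degree. Let $s\geq2$, and let $Y$ be
the set of vertices of $X$ of degree at least $3\beta n$. At most
$3\beta n|X|$ edges miss $Y$, so at least $3\beta n|X|$ edges meet it, and some
$v_{1}\in U$ has at least $3\beta|X|$ neighbors in $Y$.

Having chosen $v_{1},\ldots,v_{j}$, write $Y_{j}$ for the set of their common
neighbors in $Y$. If $j<s$, every vertex of $Y_{j}$ has at least
$3\beta n-j\geq2\beta n$ neighbors among the unchosen vertices of $U$. Hence
some unchosen vertex $v_{j+1}$ has at least $2\beta|Y_{j}|$ neighbors in
$Y_{j}$. We end with distinct vertices $v_{1},\ldots,v_{s}$ for which
\[
|Y_{s}|\geq3\beta(2\beta)^{s-1}|X|\geq6\beta^{s}|X|,
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
We induct on $r$. For $r=1$ the empty product $p$ equals $1$, and $M$ itself is
the required box.

Let $r\geq2$. Since $|M|\leq n^{r}$, we have $\beta\leq1/6$, and so
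$\beta^{p}n\geq1$ gives
\[
\beta n\geq\beta^{1-p}\geq6^{p-1}\geq p\geq s_{1}.
\]
Regard $M$ as a bipartite graph with classes $U_{1}$ and
$X=U_{2}\times\cdots\times U_{r}$. Lemma \ref{le1} yields $V_{1}\subset U_{1}$
and $N\subset X$ with
\[
|V_{1}|=s_{1},\qquad|N|\geq6\beta^{s_{1}}n^{r-1},\qquad V_{1}\times N\subset M.
\]
As $(\beta^{s_{1}})^{s_{2}\cdots s_{r-1}}=\beta^{p}$, the induction hypothesis
applies to $N$ with $\beta^{s_{1}}$ in place of $\beta$. It gives an
$(s_{2},\ldots,s_{r-1},t)$-box $B\subset N$ with $t\geq6\beta^{p}n$, and
$V_{1}\times B$ is the box we want.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Put $\beta=e^{-1/\alpha}$. Since $e^{x}\geq6x$ for $x\geq3$, we have
$6\beta\leq\alpha$, and so $|M|\geq6\beta n^{r}$. From
$p=s_{1}\cdots s_{r-1}\leq\alpha^{r-1}\ln n$ we get
\[
\beta^{p}n=e^{-p/\alpha}n\geq n^{1-\alpha^{r-2}}\geq1.
\]
Theorem \ref{th4} now gives a box with
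$t\geq6\beta^{p}n>n^{1-\alpha^{r-2}}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th2} and \ref{th1}]
As in \cite{Nik09}, let every $U_{i}$ be the vertex set of $G$, and let $M$
consist of all orderings of the edges of $G$. Then $|M|\geq\alpha n^{r}$, so
Theorem \ref{th3} gives an $(s_{1},\ldots,s_{r-1},t)$-box in $M$ with
$t>n^{1-\alpha^{r-2}}$. Its factors are nonempty and no element of $M$ has two
equal coordinates, so the factors are pairwise disjoint. They are therefore
the classes of a $K_{r}(s_{1},\ldots,s_{r-1},t)$ in $G$, which proves Theorem
\ref{th2}.

For Theorem \ref{th1}, take every $s_{i}$ equal to
$s=\lfloor\alpha(\ln n)^{1/(r-1)}\rfloor$. The lower bound on $\alpha$ gives
$s\geq1$, and clearly $s^{r-1}\leq\alpha^{r-1}\ln n$. Apply Theorem \ref{th2}
and keep $\lceil n^{1-\alpha^{r-2}}\rceil$ vertices of the last class.
\end{proof}

\end{document}
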